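\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cory}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem*{eg}{Example}
\newtheorem*{rmk}{Remark}
\newcommand\bbf{\mathbb F}
\newcommand\bbz{\mathbb Z}
\newcommand\fs{\mathfrak S}
\newcommand\la{\lambda}
\newcommand\calz{\mathcal Z}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\Ext{Ext}
\DeclareMathOperator\GL{GL}

\begin{document}
\title{The first cohomology of Specht modules in characteristic $2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\la$ be a partition of $n$, and $S^\la$ the corresponding Specht module for $\fs_n$ over a field of characteristic $p$. Donkin and Geranios found the dimension of $H^1(\fs_n,S^\la)$ for odd $p$, and a lower bound for $p=2$. We settle the case $p=2$: their bound is exact except for two explicit families of partitions, where it is too small by one. For every $p$, we also find the exact difference between the cohomology of $S^\la$ and its general linear counterpart in degree $2p-3$, the first degree beyond the range of the Kleshchev--Nakano comparison theorem.
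\end{abstract}

\section{Introduction}

We fix a field $\bbf$ of prime characteristic $p$. For each partition $\la$ of $n$, the symmetric group $\fs_n$ has a permutation module $M^\la$ over $\bbf$, containing the Specht module $S^\la$. The cohomology of $S^\la$ in degree $0$ was found by James \cite[Theorem 24.4]{j}: it is one-dimensional if
\[
\binom{\la_i+t}{t}\equiv0\pmod p\qquad\text{whenever }i\ge1\text{ and }1\le t\le\la_{i+1},
\]
and zero otherwise. A partition satisfying this condition is called a \emph{James partition}.

Degree $1$ took much longer. Kleshchev and Nakano \cite{kn} showed that $H^i(\fs_n,S^\la)$ agrees for $i\le2p-4$ with the extension group
\[
E^i(\la)=\Ext^i_{\GL_N}(\Delta(\la),\Delta(n))
\]
between Weyl modules. After work of Hemmer \cite{h1,h2} and Weber \cite{w}, Donkin and Geranios \cite{dg} calculated $E^1(\la)$ for every partition and every prime. This determines $H^1(\fs_n,S^\la)$ when $p$ is odd. When $p=2$ the comparison theorem covers only degree $0$, and the result of \cite{dg} is a lower bound.

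The purpose of this paper is to complete the calculation. We prove that when $p=2$,
\[
\dim H^1(\fs_n,S^\la)=
\begin{cases}
\dim E^1(\la)+1&\text{if $\la_1\ge2$ and $\la$ or $(\la_1-2,\la_2,\la_3,\dots)$ is James,}\\
\dim E^1(\la)&\text{otherwise,}
\end{cases}
\]
and we write down a cocycle for the additional class. This is the case $p=2$ of a theorem on cohomology in degree $2p-3$. For odd $p$ that theorem is only a reduction to $E^{2p-3}(\la)$, which we do not calculate. The classification in \cite{dg} is too long to reproduce here, and none of our proofs depends on it.

Part of the method resembles the proof of Fayers's Garnir relation for tableau homomorphisms \cite{f}. He obtains this relation from a map which splits the rows of a tabloid and then merges pieces into a row too long for the Specht module to survive; he works on two rows at a time, and then restores the others. We apply maps of this kind to cohomology classes, treating a $p$-cycle as a single symbol which occupies $p$ places in a row. The resulting relations have at most one solution up to scalar, and we show that this solution always comes from the Specht module.

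Section \ref{s:back} collects background material. In Section \ref{s:rel} we state the main theorem and derive the relations, and in Section \ref{s:lift} we construct the cohomology classes. Section \ref{s:two} gives examples and consequences in characteristic $2$, including one for integral Specht modules.

\section{Background}\label{s:back}

\subsection{Basic definitions}

Our references are \cite{j} for symmetric groups and \cite{jan} for algebraic groups. All modules are left modules. We use the following notation.
\begin{center}
\begin{tabular}{ll}
$d$&the integer $2p-3$\\
$M^\nu$&the module with basis the $\nu$-tabloids, for a composition $\nu$\\
$X$, $P$&the set $\{1,\dots,p\}$, and the group generated by the cycle $(1\ 2\ \dots\ p)$\\
$V$&a vector space with basis $v_1,\dots,v_N$, where $N\ge2$ is at least the length of $\la$\\
$G$, $B$&the group scheme $\GL(V)$, and its subgroup of upper triangular matrices\\
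$\epsilon_j$&the weight of $v_j$\\
$\bbf_\la$&the one-dimensional $B$-module of weight $\la$\\
$\Delta(\la)$&the Weyl module for $G$ of highest weight $\la$\\
$\Gamma^m$&the divided power $(V^{\otimes m})^{\fs_m}$, which is isomorphic to $\Delta(m)$\\
$\gamma_\nu$&the sum of the basis tensors of weight $\nu$; these vectors form a basis of $\Gamma^m$
\end{tabular}
\end{center}
We identify $v_{j_1}\otimes\dots\otimes v_{j_n}$ with the tabloid having $x$ in row $j_x$ for each $x$. Thus $M^\nu$ is the $\nu$-weight space of $V^{\otimes n}$.

\subsection{Binomial coefficients}

We set $\binom mt=0$ unless $0\le t\le m$. The following congruences modulo $p$ come from Lucas's Theorem.
\begin{enumerate}
\item[(B1)]$\binom mp\equiv\lfloor m/p\rfloor$.
\item[(B2)]$\binom{m+p}t\equiv\binom mt+\binom m{t-p}$.
\item[(B3)]$\binom mt\equiv0$ if the last base $p$ digit of $t$ exceeds that of $m$.
\end{enumerate}
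A pair $(a,b)$ of non-negative integers is \emph{James} if $\binom{a+t}t\equiv0$ for $1\le t\le b$. Equivalently, $a\equiv-1\pmod{p^k}$, where $k$ is minimal such that $b<p^k$. A sequence is James if each pair of consecutive terms is James.

\subsection{Homomorphisms between permutation modules}

Given $1\le t\le\la_{i+1}$, let
\[
\psi_{i,t}:M^\la\longrightarrow M^{\la+t\epsilon_i-t\epsilon_{i+1}}
\]
send a tabloid to the sum of the tabloids obtained by moving $t$ entries from row $i+1$ to row $i$. This is the action of the divided power $e_i^{(t)}$ on $V^{\otimes n}$.

The map $\psi_{i,t}$ factorises in two steps. The first splits row $i+1$, in all possible ways, into pieces of sizes $t$ and $\la_{i+1}-t$. The second merges the piece of size $t$ with row $i$. For two rows, this is the case $r=0$ of the composite $\phi_B\phi_D$ which kills the Specht module in the proof of \cite[Theorem 3.1]{f}. These particular maps go back to James, who showed that they suffice to cut out $S^\la$.

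\begin{thm}[{\cite[Corollary 17.18]{j}}]\label{kit}
$S^\la$ is the intersection of the kernels of the maps $\psi_{i,t}$, for $i\ge1$ and $1\le t\le\la_{i+1}$.
\end{thm}

Suppose $n\ge p$, and regard $\fs_p\times\fs_{n-p}$ as the stabiliser of $X$. If $u$ is a vector in an $\fs_n$-module $M$ fixed by this subgroup, we write $f_u:M^{(p,n-p)}\to M$ for the homomorphism which sends the tabloid with first row $X$ to $u$.

\subsection{Comparison with the general linear group}

We need the following part of Nakaoka's calculation of the cohomology of symmetric groups. When $p=2$, it says only that the sign is the unique non-trivial homomorphism from $\fs_m$ to a group of order $2$, for $m\ge2$.

\begin{thm}[\cite{n1,n2}]\label{nak}
$H^i(\fs_m,\bbf)=0$ for $0<i<d$. The space $H^d(\fs_m,\bbf)$ is zero if $m<p$. If $m\ge p$, restriction is an isomorphism from $H^d(\fs_m,\bbf)$ to the one-dimensional space $H^d(P,\bbf)$.
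\end{thm}

Fix a generator $\theta$ of $H^d(P,\bbf)$, and write $\theta$ also for the corresponding class of $\fs_p$. By Shapiro's Lemma and the K\"unneth formula,
\begin{equation}\label{kun}
H^i(\fs_n,M^\nu)=0\quad(0<i<d),\qquad H^d(\fs_n,M^\nu)\cong\bigoplus_jH^d(\fs_{\nu_j},\bbf).
\end{equation}
Define
\[
\calz(\la)=\{z\in H^d(\fs_n,M^\la)\mid\psi_{i,t}z=0\text{ for all }i,t\}.
\]
The next result is a form of the spectral sequence used in \cite{kn,den}. We include the derivation, since we need it again in Section \ref{s:lift}.

\begin{propn}\label{seq}
There is an exact sequence
\[
0\to E^d(\la)\to H^d(\fs_n,S^\la)\xrightarrow{\ \iota\ }\calz(\la)\to E^{d+1}(\la)\to H^{d+1}(\fs_n,S^\la),
\]
where $\iota$ is induced by the inclusion $S^\la\subseteq M^\la$.
\end{propn}

\begin{proof}
For any $G$-module $Y$ we have $\Ext^i_G(\Delta(\la),Y)\cong\Ext^i_B(\bbf_\la,Y)$ by Kempf's vanishing theorem \cite[II.4]{jan}. For $i=0$, this is the space of vectors of weight $\la$ killed by every $e_j^{(t)}$ with $t\ge1$. Take $Y=V^{\otimes n}$. Then the space is $S^\la$ for $i=0$, by Theorem \ref{kit}. It is zero for $i>0$, because $V^{\otimes n}$ has a good filtration.

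Let $K(V,n)$ be the standard cochain complex of $\fs_n$ with coefficients in $V^{\otimes n}$. This is a complex of $G$-modules, each a finite direct sum of copies of $V^{\otimes n}$. So in the derived category of $B$-modules,
\begin{equation}\label{der}
\Hom_{D(B)}(\bbf_\la,K(V,n)[i])=H^i(\fs_n,S^\la).
\end{equation}
Hence there is a spectral sequence
\[
E_2^{ab}=\Ext^a_B(\bbf_\la,H^b(\fs_n,V^{\otimes n}))\Longrightarrow H^{a+b}(\fs_n,S^\la).
\]
We have $E_2^{a0}=E^a(\la)$ and $E_2^{0d}=\calz(\la)$, and the rows with $0<b<d$ vanish by (\ref{kun}). The required sequence is the exact sequence of low-degree terms, with $\iota$ the edge map.
\end{proof}

\section{Garnir-type relations for cohomology classes}\label{s:rel}

We can now state the main theorem.

\begin{defn}
A partition $\la$ is \emph{exceptional} if $\la_1\ge p$, the partition $(\la_2,\la_3,\dots)$ is James, and at least one of the following holds:
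\begin{enumerate}
\item[(a)]$(\la_1,\la_2)$ is James;
\item[(b)]$(\la_1-p,\la_2)$ is James;
\item[(c)]$\la_1\equiv-1\pmod p$ and $\la_2<2p$.
\end{enumerate}
\end{defn}

Condition (c) implies (a) if $\la_2<p$. When $p=2$ it always implies (a) or (b), since $\la_2\le3$ and one of $\la_1$, $\la_1-2$ is congruent to $3$ modulo $4$. So the case $p=2$ of the following theorem is the formula in the introduction.

\begin{thm}\label{main}
Suppose $\la$ is a partition of $n$. Then
\[
\dim H^{2p-3}(\fs_n,S^\la)=
\begin{cases}
\dim E^{2p-3}(\la)+1&\text{if $\la$ is exceptional,}\\
\dim E^{2p-3}(\la)&\text{otherwise.}
\end{cases}
\]
Furthermore, the map $E^{2p-2}(\la)\to H^{2p-2}(\fs_n,S^\la)$ is injective.
\end{thm}

In view of Proposition \ref{seq}, we have to find $\calz(\la)$ and show that $\iota$ is surjective. In this section we bound $\calz(\la)$ from above. If $n<p$ then $\calz(\la)=0$ and $\la$ is not exceptional, so we assume that $n\ge p$.

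We begin by putting coordinates on $H^d(\fs_n,M^\nu)$. As in the Brauer construction for permutation modules \cite{b}, we keep only the tabloids fixed by $P$. These are the tabloids in which $X$ lies in a single row. If $T$ is such a tabloid, then taking the coefficient of $T$ is a $P$-homomorphism $M^\nu\to\bbf$. Given $z\in H^d(\fs_n,M^\nu)$, we restrict $z$ to $P$, apply this homomorphism, and write the result as $z(T)\theta$ with $z(T)\in\bbf$.

\begin{lemma}\label{coord}
The scalar $z(T)$ depends only on the row $j$ of $T$ which contains $X$. If we denote it by $z_j$, then $z\mapsto(z_j)_{\nu_j\ge p}$ is an isomorphism from $H^d(\fs_n,M^\nu)$ to $\bigoplus_{\nu_j\ge p}\bbf$.
\end{lemma}

\begin{proof}
Two tabloids with $X$ in row $j$ differ by a permutation of $\{p+1,\dots,n\}$. This permutation centralises $P$ and acts trivially on $H^d(\fs_n,M^\nu)$, which gives the first statement.

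Shapiro's isomorphism is obtained by restricting to the stabiliser of any tabloid $T$ and taking the coefficient of $T$. Different choices of $T$ are related by conjugation, which respects the decomposition into rows in (\ref{kun}). Choose $T$ with $X$ in row $j$. Then every summand in (\ref{kun}) except the $j$th restricts to zero on $P$, while the $j$th restricts isomorphically, by Theorem \ref{nak}. So $z_j$ is a coordinate on the $j$th summand. The summands with $\nu_j<p$ are zero.
\end{proof}

We set $z_j=0$ when $\nu_j<p$.

\begin{lemma}\label{func}
Suppose $f:M^\nu\to M^\kappa$ is a homomorphism, with $f(T)=\sum_Uf_{UT}U$ for each tabloid $T$. If $z\in H^d(\fs_n,M^\nu)$ and $U$ is fixed by $P$, then
\[
(fz)(U)=\sum_Tf_{UT}\,z(T),
\]
where $T$ runs over the $\nu$-tabloids fixed by $P$.
\end{lemma}

\begin{proof}
As a $P$-module, $M^\nu$ is the direct sum of the span of the fixed tabloids and a free module. The free module has no cohomology in degree $d$, so $z$ restricts to $\sum_Tz(T)\,\theta\otimes T$. Now apply $f$ and take the coefficient of $U$.
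\end{proof}

Next we find the effect of splitting and merging rows.

\begin{propn}\label{garnir}
Suppose $z\in H^d(\fs_n,M^\la)$. Fix $i$, write $a=\la_i$, and suppose $1\le t\le\la_{i+1}$. Let $\nu=\la+t\epsilon_i-t\epsilon_{i+1}$. Then for each $j$ with $\nu_j\ge p$,
\[
(\psi_{i,t}z)_j=
\begin{cases}
\dbinom{a+t}tz_j&(j\ne i),\\[3ex]
\dbinom{a+t-p}tz_i+\dbinom{a+t-p}{t-p}z_{i+1}&(j=i).
\end{cases}
\]
\end{propn}

\begin{proof}
We apply Lemma \ref{func} to the two factors of $\psi_{i,t}$. Under the splitting map, each tabloid in the target comes from exactly one $\la$-tabloid. So each of the two pieces of row $i+1$ has coordinate $z_{i+1}$, provided it has size at least $p$, and the other rows keep their coordinates.

Now let $U$ be a $\nu$-tabloid with $X$ in row $j$. Under the merging map, $U$ comes from one tabloid for each $t$-subset $Y$ of its $i$th row, with $Y$ as the piece being merged. If $j\ne i$, then all $\binom{a+t}t$ of these tabloids are fixed by $P$, and each contributes $z_j$. If $j=i$, the tabloid is fixed by $P$ exactly when $Y$ is disjoint from $X$ or contains $X$. There are $\binom{a+t-p}t$ subsets of the first kind, each contributing $z_i$, and $\binom{a+t-p}{t-p}$ of the second kind, each contributing $z_{i+1}$.
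\end{proof}

\begin{propn}\label{upper}
$\calz(\la)$ has dimension at most $1$, and is zero unless $\la$ is exceptional.
\end{propn}

\begin{proof}
Take $z\in\calz(\la)$, so that all the expressions in Proposition \ref{garnir} vanish. If $\la_{i+1}\ge p$, then the relation with $t=p$ and $j=i$ gives, by (B1),
\begin{equation}\label{rec}
z_{i+1}=-\lfloor\la_i/p\rfloor z_i.
\end{equation}
So $z$ is determined by $z_1$, and $\dim\calz(\la)\le1$.

Suppose $z\ne0$. Then $\la_1\ge p$, and we may assume that $z_1=1$. For $i\ge2$, the relations with $j=1$ say that $(\la_i,\la_{i+1})$ is James. Write $a=\la_1$ and $b=\la_2$. The relations with $i=j=1$ are
\begin{equation}\label{top}
\binom{a+t-p}t+\binom{a+t-p}{t-p}z_2=0\qquad(1\le t\le b).
\end{equation}
If $z_2=0$, this is condition (b).

So suppose $z_2\ne0$, which forces $b\ge p$. Taking $t=1$ in (\ref{top}) gives $a\equiv-1\pmod p$, so (c) holds if $b<2p$. If $b\ge2p$, we can use the relation with $i=1$, $j=2$ and $t=p$. It gives $\binom{a+p}p\equiv0$, so that $\lfloor a/p\rfloor\equiv-1$. Hence $z_2=1$ by (\ref{rec}). By (B2), equation (\ref{top}) now says that $\binom{a+t}t\equiv0$ for $1\le t\le b$, which is condition (a).
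\end{proof}

\section{Lifting classes to the Specht module}\label{s:lift}

Our goal in this section is the following converse to Proposition \ref{upper}.

\begin{propn}\label{lower}
If $\la$ is exceptional, then the map $\iota:H^d(\fs_n,S^\la)\to\calz(\la)$ is non-zero.
\end{propn}

Let $\zeta\in H^d(\fs_n,M^{(p,n-p)})$ be the class with coordinates $\zeta_1=1$ and $\zeta_2=0$. Under Shapiro's isomorphism it corresponds to the class $\theta\times1$ of $\fs_p\times\fs_{n-p}$. So for any vector $u$ fixed by this subgroup, $f_u\zeta$ is the corestriction of $(\theta\times1)u$ to $\fs_n$.

Given a composition $\nu$ of $n$ with $\nu_j\ge p$, let
\[
u_j=v_j^{\otimes p}\otimes\gamma_{\nu-p\epsilon_j}.
\]
This is the sum of all the $\nu$-tabloids with $X$ in row $j$. Only one tabloid $T$ has $\zeta(T)\ne0$, namely the one with first row $X$. So Lemma \ref{func} gives
\begin{equation}\label{delta}
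(f_{u_j}\zeta)_k=\begin{cases}1&(k=j),\\0&(k\ne j).\end{cases}
\end{equation}

\subsection{Classes arising from homomorphisms}

The first two cases are elementary, and they are all that is needed when $p=2$.

\begin{lemma}\label{ab}
Proposition \ref{lower} holds if $\la$ satisfies (a) or (b).
\end{lemma}

\begin{proof}
In case (a), $\la$ is James. The map $\psi_{i,t}$ sends the sum $\gamma_\la$ of all $\la$-tabloids to $\binom{\la_i+t}t\gamma_{\la+t\epsilon_i-t\epsilon_{i+1}}=0$, so $\gamma_\la\in S^\la$ by Theorem \ref{kit}. We therefore have a homomorphism $M^{(n)}\to S^\la$ with image spanned by $\gamma_\la$. By Lemma \ref{func}, it sends the class with coordinate $1$ to a class $x$ with $\iota(x)_1=1$.

In case (b), the sequence $\mu=\la-p\epsilon_1$ is James. Take $\nu=\la$ and consider $u_1=v_1^{\otimes p}\otimes\gamma_\mu$. No map $\psi_{i,t}$ moves an entry out of the first row, so
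\[
\psi_{i,t}u_1=\binom{\mu_i+t}t\,v_1^{\otimes p}\otimes\gamma_{\mu+t\epsilon_i-t\epsilon_{i+1}}=0.
\]
Hence $f_{u_1}$ maps $M^{(p,n-p)}$ into $S^\la$. The image $x\in H^d(\fs_n,S^\la)$ of $\zeta$ satisfies $\iota(x)_1=1$, by (\ref{delta}).
\end{proof}

\subsection{The remaining family in odd characteristic}

Now suppose that $\la$ is exceptional but satisfies neither (a) nor (b). Then $p$ is odd, $\la_1\equiv-1\pmod p$ and $p\le\la_2<2p$. Also $\la_3<p$, since otherwise the James condition would give $\la_2\ge p^2-1\ge2p$. Define $z\in H^d(\fs_n,M^\la)$ by
\[
z_1=1,\qquad z_2=-\lfloor\la_1/p\rfloor.
\]

\begin{lemma}\label{inz}
The class $z$ lies in $\calz(\la)$.
\end{lemma}

\begin{proof}
We check that the expressions in Proposition \ref{garnir} vanish. For $i\ge2$, those with $j\ne i$ vanish because $(\la_i,\la_{i+1})$ is James. For $j=i\ge3$ we have $z_i=z_{i+1}=0$. For $j=i=2$ we have $z_3=0$, $1\le t\le\la_3<p$ and $\la_2\equiv-1\pmod p$, so (B3) applies.

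Now take $i=1$. The only possible values of $j$ are $1$ and $2$. If $j=2$, then $t\le\la_2-p<p$, and (B3) applies. If $j=1$ and $t=p$, the expression vanishes by (B1) and the choice of $z_2$. If $j=1$ and $t\ne p$, then $p\nmid t$. The last digit of $\la_1+t-p$ is then one less than that of $t$, so both binomial coefficients vanish.
\end{proof}

To lift $z$, we use the fact that only two of its coordinates can be non-zero. Multiplication by $\fs_{n-p}$-invariant tensors and inflation to $\fs_p\times\fs_{n-p}$, followed by corestriction, define a map of complexes
\[
\tau:K(V,p)\otimes\Gamma^{n-p}\longrightarrow K(V,n).
\]
Corestriction of cochains is natural in the coefficient module, so $\tau$ is $G$-equivariant. By (\ref{kun}), the space $H^d(\fs_p,V^{\otimes p})$ has a basis consisting of the classes $\xi_j=\theta\otimes v_j^{\otimes p}$.

\begin{lemma}\label{tau}
The map $\tau$ induces an isomorphism of $G$-modules
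\[
H^d(\fs_p,V^{\otimes p})\otimes\Gamma^{n-p}\longrightarrow H^d(\fs_n,V^{\otimes n}).
\]
It sends $\xi_j\otimes\gamma_{\nu-p\epsilon_j}$ to the class of weight $\nu$ with $j$th coordinate $1$ and all other coordinates $0$.
\end{lemma}

\begin{proof}
The image of $\xi_j\otimes\gamma_{\nu-p\epsilon_j}$ is $f_{u_j}\zeta$, so the second statement is (\ref{delta}). The first then follows from Lemma \ref{coord}.
\end{proof}

\begin{rmk}
Cohen, Hemmer and Nakano \cite{chn} describe the $G$-module structure of the homology of $\fs_n$ with coefficients in $V^{\otimes n}$ in all degrees. Lemma \ref{tau} makes the first non-trivial case explicit.
\end{rmk}

Let $W=\langle v_1,v_2\rangle$, and let $L=H^d(\fs_p,W^{\otimes p})=\langle\xi_1,\xi_2\rangle$.

\begin{lemma}\label{split}
Suppose $p$ is odd. In the derived category of polynomial $\GL(W)$-modules of degree $p$, there is a morphism $s:L\to K(W,p)[d]$ which induces the identity map on $L$.
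\end{lemma}

\begin{proof}
The complex $K(W,p)$ has no cohomology in degrees strictly between $0$ and $d$. So, as in the proof of Proposition \ref{seq}, the obstruction to the existence of $s$ lies in $\Ext^{d+1}(L,\Gamma^pW)$, calculated among polynomial modules.

The weights of $L$ are $(p,0)$ and $(0,p)$, so $L$ is the Frobenius twist of $W$. There is an exact sequence
\[
0\to\Gamma^pW\to\Gamma^{p-1}W\otimes W\to\Gamma^pW\to L\to0,
\]
whose first two maps are comultiplication and multiplication. Indeed, their composite is multiplication by $p$, the first is injective, and the image of the second is the span of the $p-1$ weight vectors with weights other than $(p,0)$ and $(0,p)$; exactness follows by counting dimensions. The modules $\Gamma^pW$ and $\Gamma^{p-1}W\otimes W$ are projective polynomial modules. So $L$ has projective dimension at most $2$. Since $d+1=2p-2>2$, the obstruction vanishes.
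\end{proof}

\begin{proof}[Proof of Proposition \ref{lower}]
By Lemma \ref{ab}, we may assume that $\la$ and $z$ are as in this subsection. By Lemma \ref{tau}, $z$ is the image under $\tau$ of
\[
y=z_1\,\xi_1\otimes\gamma_{\la-p\epsilon_1}+z_2\,\xi_2\otimes\gamma_{\la-p\epsilon_2}\in L\otimes\Gamma^{n-p}.
\]
Lemmas \ref{inz} and \ref{tau} show that $y$ is killed by every $e_i^{(t)}$ with $t\ge1$. The group $B$ stabilises $W$, so $L$ is a $B$-submodule of $H^d(\fs_p,V^{\otimes p})$, and $y$ defines a $B$-homomorphism $\bbf_\la\to L\otimes\Gamma^{n-p}$.

Restrict the morphism $s$ of Lemma \ref{split} along $B\to\GL(W)$, and form the composite
\[
\bbf_\la\xrightarrow{\ y\ }L\otimes\Gamma^{n-p}\xrightarrow{s\otimes1}K(W,p)\otimes\Gamma^{n-p}[d]\longrightarrow K(V,p)\otimes\Gamma^{n-p}[d]\xrightarrow{\ \tau\ }K(V,n)[d]
\]
in $D(B)$. By (\ref{der}), this is an element $x$ of $H^d(\fs_n,S^\la)$. The induced map on cohomology sends the generator of $\bbf_\la$ to $\tau(y)=z$. So $\iota(x)=z\ne0$.
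\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Propositions \ref{upper} and \ref{lower}, the space $\calz(\la)$ has dimension $1$ if $\la$ is exceptional and $0$ otherwise, and $\iota$ is surjective. Both statements now follow from Proposition \ref{seq}.
\end{proof}

\section{Consequences in characteristic $2$}\label{s:two}

From now on $p=2$. The dual of $S^\la$ is then isomorphic to the Specht module for the conjugate partition \cite[Theorem 8.15]{j}. So Theorem \ref{main} also gives the first cohomology of dual Specht modules, which was studied for odd $p$ by Burichenko, Kleshchev and Martin \cite{bkm}.

\subsection{Explicit cocycles}

The classes in Lemma \ref{ab} are easy to write down. For $g\in\fs_n$, let $I(g)$ be the set of pairs $\{x,y\}$ whose order is reversed by $g^{-1}$. Then $I(gh)$ is the symmetric difference of $I(g)$ and $gI(h)$. So $g\mapsto\sum_{Y\in I(g)}Y$ is a cocycle with values in $M^{(2,n-2)}$, where we identify a tabloid with its first row. Evaluating at the transposition $(1\ 2)$ shows that this cocycle represents $\zeta$.

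Hence the additional class in $H^1(\fs_n,S^\la)$ is represented by
\[
g\longmapsto|I(g)|\,\gamma_\la\quad\text{in case (a)},\qquad\qquad g\longmapsto\sum_{Y\in I(g)}u_Y\quad\text{in case (b)},
\]
where $u_Y$ is the sum of the $\la$-tabloids with $Y$ in the first row.

\begin{eg}
Suppose $\la=(a,b)$ with $b\ge1$, and let $2^v$ be the largest power of $2$ dividing $a+1$. Following \cite{dg}, call $\la$ \emph{pointed} if $b=2^\beta+b'$ with $0\le b'<2^v<2^\beta$. It is shown there that $E^1(\la)$ is one-dimensional if $\la$ is James or pointed, and zero otherwise.

For $b=2$, the partition is James if $a\equiv3\pmod4$, satisfies (b) if $a\equiv1\pmod4$, and is pointed if $a$ is even. So
\[
\dim H^1(\fs_{a+2},S^{(a,2)})=\begin{cases}2&(a\equiv3\bmod4),\\1&(\text{otherwise}).\end{cases}
\]
The partition $(9,4)$ is pointed, and is exceptional because $(7,4)$ is James. So $H^1(\fs_{13},S^{(9,4)})$ has dimension $2$, although $S^{(9,4)}$ has no non-zero fixed points.
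\end{eg}

\subsection{Lengthening the first row}

For odd $p$, Hemmer \cite{h1} showed that adding a sufficiently large power of $p$ to $\la_1$ does not change the first cohomology. In characteristic $2$ there is just one family of exceptions.

\begin{cory}
Suppose $\la$ is a partition of $n\ge1$ and $2^r>n$, and let $\la^+=\la+2^r\epsilon_1$. Then
\[
\dim H^1(\fs_{n+2^r},S^{\la^+})-\dim H^1(\fs_n,S^\la)=\begin{cases}1&(\la=(1^n)),\\0&(\text{otherwise}).\end{cases}
\]
\end{cory}

\begin{proof}
Let $Y$ be the $B$-submodule of $\Gamma^n$ spanned by the $\gamma_\nu$ with $\nu_1\ge\la_1$. The group $\Ext^i_B(\bbf_\la,\bbf_\nu)$ vanishes unless $\nu-\la$ is a sum of positive roots, so $E^1(\la)\cong\Ext^1_B(\bbf_\la,Y)$. Define $Y^+\subseteq\Gamma^{n+2^r}$ in the same way using $\la^+$.

The operator $e_i^{(t)}$ sends $\gamma_\nu$ to $\binom{\nu_i+t}t\gamma_{\nu+t\epsilon_i-t\epsilon_{i+1}}$ if $t\le\nu_{i+1}$, and to zero otherwise. In both $Y$ and $Y^+$ we have $\nu_{i+1}<2^r$, so the coefficient depends only on $\nu_i$ modulo $2^r$. Hence $Y^+\cong Y\otimes\bbf_{2^r\epsilon_1}$, and $E^1(\la^+)\cong E^1(\la)$.

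If $\la_1\ge2$, then $\la^+$ is exceptional if and only if $\la$ is, because $\la_2<2^r$. If $\la=(1^n)$, then $\la^+$ is exceptional and $\la$ is not. Now apply Theorem \ref{main}.
\end{proof}

\subsection{Integral Specht modules}

Finally we consider the finite group $H^2(\fs_n,S^\la_\bbz)$, whose prime divisors were investigated by Weber \cite{w}. Define $\varepsilon(\la)$ to be $1$ if $\la$ is exceptional and $0$ otherwise. Define $\delta(\la)$ to be $1$ if $\la$ is James and $0$ otherwise.

\begin{cory}
Suppose $\la\ne(n)$. Then the Sylow $2$-subgroup of $H^2(\fs_n,S^\la_\bbz)$ is a direct sum of exactly
\[
\dim E^1(\la)+\varepsilon(\la)-\delta(\la)
\]
non-trivial cyclic groups. If $\la$ is exceptional, then at least one of these has order $2$.
\end{cory}

\begin{proof}
Take $\bbf=\bbf_2$. Since $\la\ne(n)$, we have $H^0(\fs_n,S^\la_\bbz)=0$. For $i\ge1$, let $r_i$ be the $2$-rank of the finite group $H^i(\fs_n,S^\la_\bbz)$. The long exact sequence for multiplication by $2$ gives
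\[
\dim H^0(\fs_n,S^\la)=r_1,\qquad\dim H^1(\fs_n,S^\la)=r_1+r_2.
\]
So $r_1=\delta(\la)$ by James's theorem, and the formula for $r_2$ follows from Theorem \ref{main}.

Suppose $\la$ is exceptional, and choose $x\in H^1(\fs_n,S^\la)$ with $\iota(x)\ne0$. Let $\partial$ denote the integral Bockstein map, and $\fs_\la$ the Young subgroup. The image of $\partial x$ in $H^2(\fs_n,M^\la_\bbz)$ is $\partial\iota(x)$, which is non-zero because $H^1(\fs_n,M^\la_\bbz)\cong\Hom(\fs_\la,\bbz)=0$. The group $H^2(\fs_n,M^\la_\bbz)\cong\Hom(\fs_\la,\mathbb Q/\bbz)$ has exponent $2$. So $\partial x$ has order $2$ and is not divisible by $2$, and hence generates a direct summand.
\end{proof}

Together with the results of \cite{dg} for odd primes, this determines the prime divisors of $|H^2(\fs_n,S^\la_\bbz)|$ for every $\la$. It does not give the orders of all the cyclic summands.

\end{document}
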